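# Super-Arrhenius Absorption in Metallic Grains: Level Pairs Inside Rare Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the low temperature asymptotics of the relaxation absorption in metallic grains from the full many-electron kinetic equation with one-phonon transitions. In the orthogonal and unitary ensembles the low frequency absorption grows as $\exp(\mathrm{const}\,\Delta^2/T^2)$, faster than any activation law. We obtain the exponents, the prefactors and the frequency dependence, which measures the probability of a gap in the spectrum.

---

When the temperature $T$ of a metallic grain falls below its mean level spacing $\Delta$, its losses are governed by level statistics [1,2]. At low frequency $\omega$ the largest losses come from the relaxation of level populations [3,4]. For well resolved levels, Zhou, Spivak, Taniguchi and Altshuler [4] traced them to grains in which the spacing $s$ between the last filled and the first empty level is small. Such a pair relaxes at a rate $(s/\Delta)^4/\tau_0$, while $P(s)\propto s^\beta$. The mean relaxation time therefore diverges in the orthogonal ($\beta=1$) and unitary ($\beta=2$) ensembles.

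In Ref. [4] the divergence was cut off by transitions through a third level, known as Orbach processes [5]. That level was placed at the typical distance $\Delta$, which gives the conductivity

$$\sigma_R\propto\omega^2\,\mathrm{Re}\,(\tau_m^{-1}+i\omega)^{-\nu},\qquad \nu=\frac{3-\beta}{4},\qquad \frac1{\tau_m}=\frac{\Delta}{T\tau_0}e^{-\Delta/T}.\tag{1}$$

Thus $\sigma_R/\omega^2$ should saturate at $\omega\sim1/\tau_m$, at a value proportional to $e^{\nu\Delta/T}$. A two-level description was later applied to quantum dots, where the rate is proportional to $s^2$ [6]. We know of no treatment that goes beyond Eq. (1).

Here we keep all levels and all many-electron configurations, and we let the phonon matrix elements fluctuate. We find that Eq. (1) fails at low frequency. The exponent $\Delta/2T$ is replaced by $(\Delta/T+3\pi)^2/4\pi^2$, and the exponent $\Delta/4T$ by $(\Delta/T+16\pi)^2/32\pi^2$. There is no saturation at $\omega\sim1/\tau_m$. The results are Eqs. (21)–(27).

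The reason can be seen from an optimal fluctuation argument [7]. Let the pair lie in the middle of an otherwise empty interval of length $2R\Delta$. Its contribution is enhanced by $e^{\nu R\Delta/T}$, while the probability of the interval is roughly $e^{-\beta\pi^2R^2/4}$. The best compromise is $R\sim\Delta/T$. A similar competition is familiar for motion in a Gaussian random landscape [8]. The main work below is to show that no other slow configuration competes, and to account for the levels that crowd at the edges of the gap.

We measure energies in units of $\Delta$ and put $b=\Delta/T$. Time is measured in units of $t_0=2\tau_0T/\Delta$, which does not depend on $T$ [4], and $\Omega=\omega t_0$. The levels $\epsilon_i$ form an infinite Wigner–Dyson sequence, numbered from a typical level $\epsilon_0$. Those with $i\le0$ are filled in the ground state. The number of electrons is fixed and, as in Eq. (1), spin and interactions are ignored. An electron moves from a filled level $i$ to an empty level $j$ at the rate

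$$\gamma_{ij}\,u(\epsilon_i-\epsilon_j),\qquad u(x)=\frac{x^5}{1-e^{-bx}}.\tag{2}$$

The squared matrix elements $\gamma_{ij}=\gamma_{ji}$ are identically distributed and independent of each other and of the levels. We require $\langle\gamma\rangle=1$ and $\langle1/\gamma\rangle<\infty$. This covers $\gamma\equiv1$, the case of Ref. [4], and Porter–Thomas laws with three or more degrees of freedom.

A field $E$ shifts $\epsilon_i$ by $v_iE$. The $v_i$ are independent of the levels and rates, and $\langle v_iv_j\rangle=v^2\delta_{ij}$. Let $L\ge0$ be the relaxation operator of the master equation, and let $(\cdot,\cdot)$ be the scalar product with the Gibbs weight $p$. The relative deviation $\psi$ from instantaneous equilibrium obeys $\dot\psi+L\psi=(\dot E/T)\sum_i v_i\delta n_i$, where $\delta n_i$ is the fluctuation of an occupation number. The absorbed power is $\dot E\sum_iv_i(\delta n_i,\psi)$. For grains of volume $V$ this gives

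$$\sigma_R=\frac{v^2\omega^2t_0}{VT}\langle\Theta\rangle,\qquad \Theta=\mathrm{Re}\sum_i\big(\delta n_i,(L+i\Omega)^{-1}\delta n_i\big).\tag{3}$$

We evaluate Eq. (3) for $\beta=1,2$ as $b\to\infty$ with $\Omega b^5\to0$. The last condition means $\omega\tau_0\ll(T/\Delta)^4$, so this is the whole range for which Eq. (1) was proposed. The sign $\simeq$ means that a ratio tends to one. The letters $C,c$ denote positive constants independent of $b$ and $\Omega$.

We begin with the spectrum around the pair. Put $s=\epsilon_1-\epsilon_0$. Let $x_j$, $j\ne0,1$, be the positions of the other ("outer") levels relative to the center of the pair, and let $R=\min|x_j|$. In the joint density of levels the pair contributes $s^\beta\prod_j(x_j^2-s^2/4)^\beta$. Hence, for any quantity $F$,

$$\langle F\rangle=C_\beta\Big\langle\int_0^{2R}ds\,s^\beta\prod_j\Big(1-\frac{s^2}{4x_j^2}\Big)^{\beta}F\Big\rangle_*.\tag{4}$$

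The constants $C_1=\pi^2/6$ and $C_2=\pi^2/3$ are fixed by $P(s)\simeq C_\beta s^\beta$ at $s\to0$ [9]. The star denotes the spectrum with a doubly degenerate level at the origin. It is the $m\to\infty$ limit of the circular ensemble of $2m$ angles $\varphi_j=\pi x_j/(m+1)$ with the extra weight $\prod_j|\sin(\varphi_j/2)|^{2\beta}$ [10].

Only the $|x_j|$ will matter. Put $z_j=\sin^2(\varphi_j/2)$, so that $4m^2z_j\to\lambda_j=\pi^2x_j^2$. We use the known formulas for the absolute values of levels in an even weight (Theorem 2 and the unitary superposition formula in Ref. [11]), applied to $\tan(\varphi_j/2)$. For $\beta=1$, the density of $z_1<\dots<z_{2m}$ is proportional to

$$\mathcal V(z_{\rm odd})\,\mathcal V(z_{\rm even})\prod_{\rm odd}z_j^{1/2}\prod_{\rm even}z_j(1-z_j)^{-1/2},\tag{5}$$

where $\mathcal V$ is the Vandermonde determinant. For $\beta=2$, the $z_j$ form two independent families of $m$ points, with densities proportional to

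$$\mathcal V^2\prod z_j^{3/2}(1-z_j)^{1/2},\qquad \mathcal V^2\prod z_j^{5/2}(1-z_j)^{-1/2}.\tag{6}$$

A family of this type with weight $z^a$ tends to the Bessel process of order $a$ [12]. We denote by $D_a(t)$ the probability that this process has no point in $(0,t)$.

To find the gap probability for $\beta=1$, integrate each even variable in Eq. (5) between its neighbors. This gives $\det\big[\int_{z_{2i-1}}^1w^k(1-w)^{-1/2}dw\big]$ with $1\le i,k\le m$. The entries are $(1-z)^{1/2}$ times polynomials, which span the polynomials $q$ of degree at most $m$ with $\ell(q)\equiv q(0)/2-q'(0)=0$. Adjoin $\ell$ to the $m$ evaluations and use the basis $1,z,\dots,z^{m-1},\prod_i(z_{2i-1}-z)$. One finds that the odd variables have a density proportional to

$$\mathcal V^2\prod z_j^{3/2}(1-z_j)^{1/2}\,\Big(\tfrac12+\sum z_j^{-1}\Big).$$

Let $H(\zeta)$ be the integral of this expression, without the last bracket, over all $z_j>\zeta$. Substituting $z_j=\zeta+(1-\zeta)w_j$ and differentiating in $\zeta$ shows that the integral with the bracket is $\frac23[(m^2+2m+\frac34)H+(1-\zeta)H']$. Since $H'(0)=0$, the probability $Q_\beta(r)$ that $R>r$ in the starred ensemble is

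$$Q_1=D_{3/2}(t)+4D_{3/2}'(t),\qquad Q_2=D_{3/2}(t)D_{5/2}(t),\qquad t=\pi^2r^2.\tag{7}$$

At small $t$ one has $D_a'=O(t^a)$. Hence $\langle R^{-k}\rangle_*$ is finite for $k<2\beta+1$. At large $t$, Deift, Krasovsky and Vasilevska [13] proved the formula conjectured in Ref. [12],

$$D_a(t)\simeq G(1+a)(2\pi)^{-a/2}\,t^{-a^2/4}e^{-t/4+a\sqrt t},\qquad a>-1,\tag{8}$$

where $G$ is the Barnes function. For $a\ge0$ the ordered Laguerre density is log-concave, so $\ln D_a$ is concave [14]. The asymptotics of a concave function may be differentiated, which gives $D_a'/D_a+1/4\simeq a/(2\sqrt t)$. Therefore

$$Q_\beta(r)\simeq A_\beta(\pi r)^{-17\beta/8}\exp\big(-\beta\pi^2r^2/4+\pi a_\beta r\big),\qquad r\to\infty,\tag{9}$$

with $a_1=3/2$, $a_2=4$, $A_1=3G(5/2)(2\pi)^{-3/4}$ and $A_2=G(5/2)G(7/2)(2\pi)^{-2}$.

We also need the arrangement of levels outside a given gap. Write $\langle\dots\rangle_r$ for the starred average at $R=r$, and put $y_j=\pi^2(x_j^2-r^2)$. At finite $m$, fix the smallest $z_j$ at $\zeta$; for $\beta=2$ fix also the family it belongs to. Substitute $z_j=\zeta+(1-\zeta)w_j$, so that $4m^2w_j\to y_j$.

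Define a reference ensemble by deleting the one-body powers of $z_j$ from Eqs. (5) and (6). In it $\zeta$ is independent of the $w_j$, and $4m^2\zeta$ becomes exponential with mean $4/\beta$. The true law of the $w_j$ is the reference law multiplied by positive powers of $w_j+\zeta/(1-\zeta)$. This multiplier increases in each $w_j$. So does its ratio to the multiplier at any larger $\zeta$. The logarithms of all these densities have nonnegative mixed derivatives on the ordered domain, so increasing functions are positively correlated [15]. Consequently the $y_j$ decrease stochastically as $r$ grows, and they always remain stochastically larger than in the reference ensemble.

The reference $\lambda_j$ are a union of two Bessel processes. The orders are $0,0$ for $\beta=2$. They are $0,1$ for $\beta=1$, as one sees by integrating out the even or the odd variables. Each process is determinantal, with density $\rho_a(\lambda)=\frac14\int_0^1J_a^2(\sqrt{w\lambda})\,dw=O(\lambda^{-1/2})$. It therefore satisfies $\langle e^{\sum\phi(\lambda_j)}\rangle\le\exp\int(e^\phi-1)\rho_a$ for $\phi\ge0$. Take $\phi\propto1/(1+\lambda)$, combine the two processes by the Schwarz inequality, and restrict to the event $\min\lambda_j\le1$, which is independent of the $y_j$. The comparison above then gives

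$$\sup_r\langle e^{kU}\rangle_r<\infty\quad\text{for every }k,\qquad U=\sum_j\frac1{1+y_j}.\tag{10}$$

The variable $U$ controls all the sums over levels that we meet. We always have $|x_j|\ge\sqrt{y_j}/\pi$. For $R\le b$ and $b\ge1$ we also have $b(|x_j|-R)\ge y_j/[\pi(2\pi+\sqrt{y_j})]$. With $S=\sum_je^{-b|x_j|/2}$, it follows that

$$\sum_jx_j^{-2}\le CU(1+R^{-2}),\qquad S\le CU,\qquad S\le CUe^{-bR/2}\ \text{ if }R\le b.\tag{11}$$

One further property of the gap edges enters the prefactors. Put $g_j=2\gamma_{0j}\gamma_{1j}/(\gamma_{0j}+\gamma_{1j})$. These variables are independent, with $\langle g\rangle\le1$ and $\langle1/g\rangle<\infty$. For $\theta>0$ define

$$Y_\theta=\sum_jg_je^{-\beta y_j/4\theta},\qquad K_\beta(\theta)=\lim_{r\to\infty}\langle Y_\theta^{-\theta}\rangle_r.\tag{12}$$

By monotonicity in $r$, both this limit and the limiting law of $Y_\theta$ exist. For $\beta=2$ we use here that each family contains the nearest level with probability tending to $1/2$, because $D_a'/D_a\to-1/4$.

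The nearest level alone gives $K_\beta(\theta)\le\langle g^{-\theta}\rangle$. For a lower bound, use Jensen's inequality in the reference ensemble, where $\langle\sum e^{-\kappa y_j}\rangle=(1+4\kappa/\beta)\langle\sum e^{-\kappa\lambda_j}\rangle$. Weber's integral for the Laplace transform of $\rho_a$ then gives

$$K_\beta(\theta)\ge\Big[\frac{1+\theta}{2\theta}\sum_a\int_0^{2\theta/\beta}e^{-w}I_a(w)\,dw\Big]^{-\theta},$$

with the sum over the two reference orders. For $\gamma\equiv1$ these bounds read $0.90<K_1(\frac12)\le1$ and $0.97<K_2(\frac14)\le1$.

We now turn to the kinetics of a single grain. Let $\eta_0$ be the ground state and $\eta_1$ the state with an electron moved from level 0 to level 1. We call all other configurations activated. For a configuration $\eta$, let $J$ be the set of outer levels whose occupation differs from that in $\eta_0$. The Gibbs weight is $p=\mu/Z$, with

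$$\mu(\eta)=\exp\Big[\tfrac12bs(n_0-n_1)-b\sum_{j\in J}|x_j|\Big].\tag{13}$$

At most two configurations share the same $J$. Summing over $J$ gives

$$Z\le2e^{bs/2+S},\qquad \sum_\eta p(\eta)|J|\le2Se^S,\qquad \sum_i\|\delta n_i\|^2\le2e^{2S}.\tag{14}$$

Regard the configurations as the nodes of a resistor network [16]. A transition with energy change $x$ is a link of conductance

$$c_{\eta\eta'}=\gamma_{ij}\sqrt{\mu\mu'}\,\frac{x^5}{2\sinh(bx/2)}\le Cb^{-5}\gamma_{ij}\sqrt{\mu\mu'},\tag{15}$$

and $(f,Lf)=Z^{-1}\sum_{\rm links}c_{\eta\eta'}[f(\eta)-f(\eta')]^2$. Let $h$ minimize this form subject to $h(\eta_0)=0$ and $h(\eta_1)=1$. Then $0\le h\le1$, and $\mathcal G=Z(h,Lh)$ is the conductance between the two states. As in the theory of metastability [17], put $\tau=Z\|\delta h\|^2/\mathcal G$.

To bound all other relaxation times we use a path argument [18]. Define the parent of a configuration by moving its highest electron into its lowest hole. Repeating this step leads from any activated configuration to $\eta_0$ or $\eta_1$. Let $f$ vanish at these two states. Then $f(\eta)$ is the sum of the differences $d_l$ across the successive links $l=0,1,\dots$ of the path, and $f(\eta)^2\le\sum_l2^{l+1}d_l^2$.

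A descendant of generation $l$ of any $\eta'\ne\eta_0$ is specified by $2l$ additional outer levels. The sum of $2^lp(\eta)/p(\eta')$ over all descendants is therefore at most $\prod_j(1+\sqrt2e^{-b|x_j|})\le e^{2S}$. Since $u(x)\ge x^4/b$ for $x>0$, we obtain

$$\|f\|^2\le M(f,Lf),\qquad M=2be^{2S}{\sum_{j\ge1,\,k\le0}}'\frac{1}{\gamma_{jk}(\epsilon_j-\epsilon_k)^4}.\tag{16}$$

The prime omits $(j,k)=(1,0)$. If the paths are continued from $\eta_1$ to $\eta_0$, the same argument applies to $h$. Writing $\gamma=\gamma_{01}$ from now on, we get

$$\tau\le M+\frac{2be^{2S}}{\gamma s^4}.\tag{17}$$

Any function is the sum of a constant, a multiple of $h$, and a function vanishing at $\eta_0$ and $\eta_1$. These parts are orthogonal in the form $(f,Lf)$. For $\phi$ of zero mean, insert this decomposition in $(\phi,L^{-1}\phi)=\sup_f[2(\phi,f)-(f,Lf)]$. Equation (16) then gives $0\le L^{-1}-\tau P\le M$, where $P$ projects on $\delta h$.

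For self-adjoint $X$ and $X'$, the difference $X(1+i\Omega X)^{-1}-X'(1+i\Omega X')^{-1}$ equals $(1+i\Omega X)^{-1}(X-X')(1+i\Omega X')^{-1}$. Its norm is at most $\|X-X'\|$. Taking $X=L^{-1}$ and $X'=\tau P$, we find for every grain and every frequency

$$\Big|\Theta-\frac{W\tau}{1+\Omega^2\tau^2}\Big|\le2e^{2S}M,\qquad W=\sum_i\|P\delta n_i\|^2\le2e^{2S}.\tag{18}$$

We next average Eq. (18) with the help of Eq. (4). We drop contributions of order $b^{4-\beta}$ or less, and check at the end that they are negligible.

The average over the matrix elements of the sum in Eq. (16) is at most $C(\sum x_j^{-2})^2$. By Eqs. (10) and (11), the error in Eq. (18) therefore contributes at most $Cb\langle R^{\beta+1}+R^{\beta-3}\rangle_*=O(b)$. This bound includes all clusters of three or more close levels. By Eq. (17), the region $s>\min(R,1/b)$ contributes $O(b^{4-\beta})$.

In the remaining region, keep only the direct link and the two-step path through the nearest outer level. Denote the $g_j$ of that level by $g$. Equations (14) and (15) give $1/\tau\ge ce^{-S}(\gamma s^4/b+g\Gamma_R)$, where $\Gamma_R=R^5e^{-bR}$. Hence

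$$\frac{W\tau}{1+\Omega^2\tau^2}\le\frac{Ce^{CU}}{\gamma s^4/b+g\Gamma_R+\Omega}.\tag{19}$$

Integrated with $s^\beta ds$ and averaged at fixed $R$, the right side is at most $Cb^{1-\nu}\Gamma_R^{-\nu}$. The range $R<b^{-1}\ln b$ thus contributes at most $Cb\langle R^{-5\nu}\rangle_*=O(b)$. By Eq. (9), the range $R>b$ contributes still less.

Now fix $R=r$ between these limits. Put $\Lambda=\Gamma_r+\Omega$ and $s=(b\Lambda)^{1/4}\xi$. Since $b^5\Lambda\to0$ and $br\to\infty$, at fixed $\xi$ we have $bs\to0$ and $s/r\to0$. By Eqs. (10) and (11), $S\to0$ and the product in Eq. (4) tends to one. These limits and the following ones hold in probability, uniformly in $r$. By Eq. (14), the Gibbs weight concentrates equally on $\eta_0$ and $\eta_1$. Thus $Z\to2$, $\|\delta h\|^2\to1/4$ and $W\to1/2$.

A lower bound on $\mathcal G$ comes from the direct link in parallel with all two-step paths through the configurations $J=\{j\}$. The direct link has conductance $\simeq\gamma s^4/b$. The path through level $j$ has conductance $\simeq\frac12g_j|x_j|^5e^{-b|x_j|}$, uniformly in $j$.

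For an upper bound, take a trial potential equal to $n_1$ when $n_0+n_1=1$, to the voltage-divider value when $J=\{j\}$, and to zero otherwise. It reproduces the lower bound, apart from links joining two activated configurations. By Eqs. (11), (13) and (15), the total conductance of these links, averaged over the matrix elements, is at most

$$Cb^{-5}\Big(\sum_{\rm activated}\sqrt\mu\Big)^2\le Cb^{-5}S^2e^{2S}\le\frac{Ce^{CU}\,\Gamma_r}{(br)^5}.$$

This is negligible compared with $g\Gamma_r$. The two bounds therefore agree, and

$$\frac1\tau\simeq\frac{2\gamma s^4}{b}+\Gamma,\qquad \Gamma=\sum_jg_j|x_j|^5e^{-b|x_j|}.\tag{20}$$

We may now replace the integrand by $\frac12\mathrm{Re}(2\gamma s^4/b+\Gamma+i\Omega)^{-1}$, which obeys the bound (19) for all $s$. Indeed, in the variable $\xi$ both integrands are at most $b^{1-\nu}\Lambda^{-\nu}$ times $Ce^{CU}\xi^\beta/[\gamma\xi^4+\min(g,1)]$. The last expression is uniformly integrable, by Eq. (10) and $\langle1/\gamma\rangle<\infty$. The error is thus $o(b^{1-\nu}\Lambda^{-\nu})$, uniformly in $r$.

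This is also a small relative error. For $br\ge10$, Eq. (11) gives $\langle\Gamma\rangle_r\le C\Gamma_r$. Moreover $\mathrm{Re}(\Gamma+i\Omega)^{-\nu}\ge\cos(\pi\nu/2)(\Gamma+\Omega)^{-\nu}$, whose average is at least $c\Lambda^{-\nu}$ by Jensen's inequality.

The integral over $s$ is elementary, and we arrive at

$$\sigma_R\simeq\sigma_0\,b^{2-\nu}\,\Phi(\Omega),\qquad \Phi(\Omega)=\mathrm{Re}\big\langle(\Gamma+i\Omega)^{-\nu}\big\rangle_*,\tag{21}$$

$$\sigma_0=\frac{\pi C_\beta\langle\gamma^{\nu-1}\rangle}{2^{4-\nu}\sin\pi\nu}\,\frac{v^2\omega^2t_0}{V\Delta}.$$

The grains with $1\le R\le2$ already give $\langle\Theta\rangle\ge cb^{1-\nu}(\Omega+e^{-b})^{-\nu}\gg b^{4-\beta}$. This justifies dropping the terms above.

The scale $\sigma_0$ is independent of temperature and, like the classical Debye conductivity, proportional to $\omega^2$. If one kept only two outer levels at $x=\pm1$, with $\gamma_{ij}\equiv1$, then $\Gamma=t_0/\tau_m$ and Eq. (21) would reduce to Eq. (1).

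Consider first $\Omega\to0$. Write $\Gamma=\Gamma_RY$, so that $Y\ge g$. Suppose that $\beta\pi^2r/2b\to\theta$ with $0<\theta\le\nu$. The coefficient of $g_j$ in $Y$ then tends to $e^{-\beta y_j/4\theta}$, locally uniformly in $y_j$. It is also bounded by $\exp\{-y_j/[2\pi(2\pi+\sqrt{y_j})]\}$. Equation (10) therefore gives $\langle|Y-Y_\theta|\rangle_r\to0$.

The range $R<1$ contributes only $O(e^{\nu b})$ to $\langle\Gamma_R^{-\nu}\rangle_*$. After integration by parts, the rest is $\int_1^\infty\nu(b-5/r)\Gamma_r^{-\nu}Q_\beta(r)\,dr$, with an error of the same order. By Eq. (9), the integrand is asymptotically a Gaussian of variance $2/\beta\pi^2$ centered at

$$r^*=\frac{2(\nu b+\pi a_\beta)}{\beta\pi^2}.$$

The average $\langle Y^{-\nu}\rangle_r$ is bounded for all $r$, and near $r^*$ it tends to $K_\beta(\nu)$. Hence

$$\Phi(0)\simeq\frac{2\nu b\,A_\beta K_\beta(\nu)}{\sqrt{\pi\beta}\;(\pi r^*)^{17\beta/8}(r^*)^{5\nu}}\exp\Big[\frac{\beta\pi^2(r^*)^2}{4}\Big].\tag{22}$$

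For the orthogonal ensemble this means

$$\sigma_R^o\propto\omega^2\Big(\frac T\Delta\Big)^{17/8}\exp\Big[\frac{(\Delta/T+3\pi)^2}{4\pi^2}\Big],\tag{23}$$

and for the unitary ensemble

$$\sigma_R^u\propto\omega^2\Big(\frac T\Delta\Big)^{11/4}\exp\Big[\frac{(\Delta/T+16\pi)^2}{32\pi^2}\Big].\tag{24}$$

The coefficients follow from Eqs. (21) and (22). Fluctuations of the matrix elements change only these coefficients.

At finite frequency the relevant gap is the one whose Orbach rate equals $\Omega$. Let $r_\omega>5/b$ be defined by

$$r_\omega^5e^{-br_\omega}=\Omega.\tag{25}$$

If $\nu r_\omega/r^*\to\theta$ with $0\le\theta<\nu$, then

$$\Phi(\Omega)\simeq K_\beta(\theta)\,\theta B(\theta,\nu-\theta)\cos\frac{\pi(\nu-\theta)}2\;\Omega^{-\nu}Q_\beta(r_\omega).\tag{26}$$

Here $B$ is the Euler beta function, and $K_\beta(\theta)\,\theta B(\theta,\nu-\theta)$ stands for 1 at $\theta=0$.

To derive Eq. (26), write $\Omega^\nu\Phi=\langle\mathrm{Re}(\Gamma/\Omega+i)^{-\nu}\rangle_*$. The averaged quantity lies between 0 and 1. If $r_\omega$ has a finite limit, use $-b^{-1}\ln\Gamma\to R$. The ratio $\Gamma/\Omega$ then tends to zero or infinity according as $R$ is above or below that limit, and Eq. (26) follows.

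If $r_\omega\to\infty$, put $R=r_\omega+w/b$. At fixed $w$ we have $\Gamma/\Omega\simeq Ye^{-w}$ and $Q_\beta(R)/Q_\beta(r_\omega)\to e^{-\theta w}$. For $\theta>0$ the coefficient in Eq. (26) is therefore

$$\theta\int_{-\infty}^\infty dw\,e^{-\theta w}\big\langle\mathrm{Re}(Y_\theta e^{-w}+i)^{-\nu}\big\rangle=K_\beta(\theta)\,\theta\,\mathrm{Re}\int_0^\infty\frac{x^{\theta-1}dx}{(x+i)^\nu},$$

which has the stated value. For $\theta=0$ the weight moves to $w\to+\infty$, where the averaged quantity tends to $\cos(\pi\nu/2)$. Here we use $\langle Y\rangle_r\le C$ for $1\le r\le b$, and $Q_\beta(b)\ll Q_\beta(r_\omega)$.

In both cases large negative $w$ are negligible. For $R\ge1$ the average at fixed $R$ is at most $Ce^{-\nu(1-5/b)|w|}$, whereas Eq. (9) bounds the ratio of gap probabilities by $Ce^{(\theta+o(1))|w|}$. The whole range $R<1$ obeys the same bounds taken at $R=1$.

The crossover between Eqs. (22) and (26) follows by viewing $\Phi(\Omega)/\Phi(0)$ as the average of $\mathrm{Re}(1+i\Omega/\Gamma)^{-\nu}$ with weight $\Gamma^{-\nu}$. Under this weight $R$ has the Gaussian law found above, and $\ln Y$ stays bounded in probability. The averaged factor drops from one to zero within a distance of order $1/b$ from $R=r_\omega$. Thus

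$$\frac{\Phi(\Omega)}{\Phi(0)}=\frac12\,\mathrm{erfc}\Big[\frac{\pi\sqrt\beta}{2}(r^*-r_\omega)\Big]+o(1).\tag{27}$$

For $r_\omega\ll1$, Eq. (26) confirms the laws $\sigma_R^o\propto\omega^{3/2}$ and $\sigma_R^u\propto\omega^{7/4}$ of Ref. [4]. At lower frequencies these laws are multiplied by the gap probability (7). A frequency sweep at fixed temperature thus traces out $Q_\beta$. For $1\ll r_\omega<r^*$ this factor is log-normal,

$$\ln Q_\beta(r_\omega)\simeq-\frac{\beta\pi^2}{4}\Big(\frac T\Delta\Big)^2\ln^2(\omega t_0).$$

Saturation sets in only at $\ln(1/\omega t_0)\simeq(\Delta/\beta\pi T)^2$.

A magnetic field that converts the orthogonal ensemble into the unitary one reduces the absorption. At $\omega\to0$, Eqs. (23) and (24) give $\ln(\sigma_R^o/\sigma_R^u)\simeq7\Delta^2/32\pi^2T^2$, in place of the value $\Delta/4T$ that follows from Eq. (1). We have not calculated the absorption in intermediate fields. Nor have we treated the symplectic ensemble, where the integral over $s$ converges without a cutoff.

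To indicate the scales, take the grain of Ref. [4], with $\Delta=1$ K and $\tau_0=10^{-7}$ s at $0.3$ K. Then $t_0=6\times10^{-8}$ s, and at $T=0.1$ K the point $r_\omega=1$ corresponds to $\omega\sim10^3\ \mathrm{s}^{-1}$. For such grains the log-normal regime lies at audio frequencies and below. This is only an order of magnitude estimate, since our formulas are asymptotic in $\Delta/T$.

Our results concern the kinetic equation with the rates (2), that is, the limit of weak electron–phonon coupling. They assume Wigner–Dyson statistics and Eq. (2) up to energies beyond $r^*\Delta$. Spin and exchange, which we have left out, may distinguish grains with even and odd numbers of electrons.

Finally, real grains also relax by two-phonon processes. Suppose these add a constant $\Gamma_2\ll b^{-5}$ to the relaxation rate of the pair. This only strengthens the links that move an electron between levels 0 and 1, and the derivation of Eq. (21) holds with $i\Omega$ replaced by $\Gamma_2+i\Omega$. Equations (26) and (27) are then unchanged for $\Omega\gg\Gamma_2$. At fixed coupling, however, $\Gamma_2$ decreases only as a power of $T$. It will stop the growth (23), (24) once it exceeds $\Gamma_{r^*}$, so the range of these laws widens as the coupling becomes weaker.

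---

[1] L. P. Gor'kov and G. M. Eliashberg, Sov. Phys. JETP **21**, 940 (1965).

[2] B. I. Shklovskii, JETP Lett. **36**, 352 (1982).

[3] B. Spivak, F. Zhou and M. T. Beal Monod, Phys. Rev. B **51**, 13226 (1995).

[4] F. Zhou, B. Spivak, N. Taniguchi and B. L. Altshuler, Phys. Rev. Lett. **77**, 1958 (1996); cond-mat/9508057.

[5] R. Orbach, Proc. R. Soc. A **264**, 458 (1961).

[6] A. Knäbchen, O. Entin-Wohlman, Y. Galperin and Y. Levinson, cond-mat/9702151.

[7] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[8] H. Bässler, Phys. Rev. Lett. **58**, 767 (1987); R. Zwanzig, Proc. Natl. Acad. Sci. USA **85**, 2029 (1988).

[9] M. L. Mehta, *Random Matrices* (Academic Press, 1991).

[10] Y. Li and B. Valkó, arXiv:2108.11039.

[11] F. Bornemann and P. J. Forrester, arXiv:1503.07383. The orthogonal identity originates in F. Bornemann and M. La Croix, arXiv:1502.05946, and the unitary one in P. J. Forrester, Forum Math. **18**, 711 (2006).

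[12] C. A. Tracy and H. Widom, Commun. Math. Phys. **161**, 289 (1994).

[13] P. Deift, I. Krasovsky and J. Vasilevska, arXiv:1005.4226, Theorem 4.

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[15] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[16] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[17] A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Commun. Math. Phys. **228**, 219 (2002).

[18] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
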